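\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\term}[1]{{\bf #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sel}{\mathrm{Sel}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
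\DeclareMathOperator{\rad}{rad}
\newcommand{\vir}{\mathfrak{vir}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\fus}{\boxtimes}

\begin{document}

\title[Non-generic Virasoro VOA]{The quantum group dual of the Virasoro VOA\\ at non-generic central charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At generic central charge, the fusion of the Kac table modules of the Virasoro vertex operator algebra (VOA) is governed by two copies of quantum $\sltwo$. We establish such a duality at the central charges $c=13-6t-6t^{-1}$ for which it remained open: those with $t$ negative rational, and those of the minimal models. The two quantum groups are then at roots of unity, and they have to be glued along their quantum Frobenius maps. For $t<0$ we prove that the glued category is braided equivalent to the tensor category generated by all simple modules of the Kac table. At the minimal model central charges the same holds after taking the quotient by the minimal model itself. As applications, we extend the quantum group description of first-row intertwining operators to these roots of unity, prove the conjecture of McRae and Sopin on projective Virasoro modules, and obtain a Kazhdan--Lusztig correspondence for the triplet algebras $W_{p,q}$.
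\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsubsection*{Virasoro modules and quantum groups}

Let $V_c$ be the universal Virasoro VOA of central charge $c=13-6t-6t^{-1}$. Its $C_1$-cofinite modules form a braided monoidal category $\cO_c$, whose simple objects are the irreducible modules $L_{r,s}$ of the Kac table \cite{CJORY}.

For irrational $t>0$, Koshida and Kyt\"ol\"a \cite{KK} showed that the intertwining operators among the first-row modules obey the selection rules and the $6j$-symbols of $\cU_q(\sltwo)$. Koshida \cite{Kos} then proved for all $t\notin\Q$ that $\cO_c$ is equivalent to the category of finite-dimensional type-1 modules of
\[
\cU_{q_1}(\sltwo)\otimes\cU_{q_2}(\sltwo),\qquad q_1=e^{\pi\ii t},\quad q_2=e^{\pi\ii/t}.
\]
For rational $t$ the category $\cO_c$ is not semisimple, and one compares with a quantum group the tensor subcategory generated by its simple objects. Such an equivalence is known for $t=1$ \cite{McR20}, for $t=-1$ \cite{MY22}, and when $t$ or $1/t$ is an integer greater than one \cite{MY20,GN}. In each of these cases a single quantum group suffices.

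\subsubsection*{The remaining central charges}

This article treats all other values of $t$. They are the negative rationals, and the numbers $p_2/p_1$ with coprime $p_1,p_2\geq2$, which give the central charges of the minimal models.

At a root of unity, quantum $\sltwo$ has a family of simple modules $\sZ_n$ pulled back along the quantum Frobenius map. The families belonging to $q_1$ and to $q_2$ turn out to correspond to the same Virasoro modules, and we prove that there is no other relation between the two quantum groups. Let $\cQ_t$ be the category obtained by identifying the two families (Definition~\ref{def:Q}). Our main result, Theorem~\ref{thm:main}, is an equivalence of braided tensor categories
\[
\cQ_t\;\simeq\;\cO_c^0/\cM .
\]
Here $\cM$ is the category of the minimal model, which is zero for $t<0$. The subcategory $\cO^0_c\subset\cO_c$ is defined by a single monodromy condition. It contains every simple module of $\cO_c$, and it is closed under fusion and subquotients.

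In Section~\ref{sec:appl} we deduce the root of unity version of the associativity theorem of \cite{KK}. We also prove that $\cO_c^0$ has enough projectives, as conjectured by McRae and Sopin \cite{MS26}, and we describe the modules of the triplet algebra $W_{p_1,p_2}$ modulo the minimal model.

\subsubsection*{Methods}

The Coulomb gas method of \cite{KK} relies on semisimplicity, and we proceed differently. The two modules with a null vector at level two satisfy the Kauffman skein relation. This gives a functor on tilting modules, which we extend to all modules of the two quantum groups. We then determine the images of the simple modules. For $t<0$ this is done by comparing the asymptotics of characters with Nahm's inequality, so that no fusion product has to be computed. The equivalence is finally reduced to the projectivity of one module, $L_{p_1,p_2}$. We prove this by showing that any non-split extension of it would produce a logarithm after fusion.

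\subsubsection*{Novelty and limitations of the approach}

To our knowledge the equivalence is new for every negative rational $t\neq-1$ and for every minimal model central charge. Rigidity of $\cO_c$ for $t<0$ comes out of our proof, but it is not new: it is a case of a recent theorem of McRae \cite{McR26}.

Neither the quotient nor the subcategory can be dropped from the statement. At a minimal model central charge $V_c$ is not simple, whereas the unit of $\cQ_t$ is. Moreover, the larger category $\cO_c/\cM$ has no non-zero projective object, whereas $\cQ_t$ has enough of them (Proposition~\ref{prop:noproj}). As in the rational cases known before, we do not obtain a quantum group description of the modules outside $\cO_c^0$.

\subsubsection*{Related works}

Quantum groups with two root of unity parameters were proposed as duals of logarithmic minimal models in \cite{FGST,BGT}. At those central charges we rely on the results of McRae and Sopin on Kac modules \cite{MS23}. McRae and Yang \cite{MY23} used the same results to construct braided functors into $\cO_c$ from two categories of affine $\sltwo$-modules; see also \cite{Xu}. The subcategory of even Frobenius modules was identified with $\Rep\mathrm{PSL}_2$ in \cite{MS26}.

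Several of our tools are borrowed. Ostrik's universal property \cite{Ost} was applied to Virasoro modules in \cite{GN,MY23}. The hexagon axiom is used to prove rigidity in \cite{MS26}. Extending a functor with the help of an object that splits exact sequences is the method of abelian envelopes \cite{BEO,Cou}. Recovering the target of a tensor functor from an algebra follows \cite{BN}, and for the quantum Frobenius map it goes back to \cite{AG}.

\section{Background on quantum groups at roots of unity}\label{sec:QG}

This section collects the facts about quantum $\sltwo$ that we need, and defines the category $\cQ_t$. Throughout the article
\[
t=\varepsilon\,p_2/p_1,\qquad \varepsilon=\pm1,\qquad P=p_1p_2,
\]
with coprime positive integers $p_1,p_2$. We always assume that we are in the \term{negative case} $\varepsilon=-1$, or in the \term{minimal case} $\varepsilon=1$, $p_1,p_2\geq2$. We set
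\[
\xi_1=e^{\pi\ii t/2},\qquad \xi_2=e^{\pi\ii/(2t)},\qquad q_i=\xi_i^2,
\]
so that $q_i^2$ has order $p_i$. Replacing $t$ by $1/t$ exchanges the indices $1$ and $2$. We write $\beta$ for braidings, and $\Sel(m,n)=\{|m-n|,|m-n|+2,\dots,m+n\}$.

\subsection{The quantum groups}

Let $\cR_i$ be the braided tensor category of finite-dimensional type-1 weight modules of Lusztig's divided power form of $\cU_{q_i}(\sltwo)$. Equivalently, these are the finite-dimensional comodules of quantum $\mathrm{SL}_2$, a description which also covers $q_i=\pm1$. Let $\sV_i$ be the standard two-dimensional module. A module is \term{tilting} if it is a summand of a direct sum of tensor powers of $\sV_i$. The following facts are standard; see \cite{Lus,And,Ost,GN}.

\begin{itemize}
\item[(Q1)] The object $X=\sV_i$ is self-dual, with evaluation $e$ and coevaluation $\iota$ such that
\begin{equation}\label{eq:skein}
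e\circ\iota=-q_i-q_i^{-1},\qquad \beta_{X,X}=\xi_i\,\id+\xi_i^{-1}\,\iota\circ e .
\end{equation}
Its tensor powers form the Temperley--Lieb category. Hence any self-dual object $X$ satisfying \eqref{eq:skein}, in an idempotent complete $\C$-linear braided monoidal category, is the image of $\sV_i$ under a braided monoidal functor defined on tilting modules.

\item[(Q2)] The category $\cR_i$ has enough projectives, and they are also injective. For $1\leq a\leq p_i$, the simple module of highest weight $a-1$ is tilting and has dimension $a$. For $a=p_i$ it is projective, and is called the \term{Steinberg module} $\sS_i$. The projectives are the summands of direct sums of the modules $\sS_i\otimes\sV_i^{\otimes k}$. Only finitely many indecomposable tilting modules are not projective.

\item[(Q3)] The simple module $\sZ^i_n$ of highest weight $np_i$ has the weights $jp_i$, $j=n,n-2,\dots,-n$, each once. Its tensor product with the simple module of highest weight $a-1$ is simple for $1\le a\le p_i$, and
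\[
\sZ^i_m\otimes\sZ^i_n\cong\bigoplus_{k\in\Sel(m,n)}\sZ^i_k .
\]
The direct sums of the $\sZ_n^i$ form the \term{Frobenius subcategory} $\cF_i$. As a tensor category, it is the category of quantum $\mathrm{SL}_2$ at the parameter $q_i^{p_i^2}=(-1)^P$.
\end{itemize}

\subsection{Gluing the two quantum groups}

Let $\cA$ be the Deligne product of $\cR_1$ and $\cR_2$, that is, the category of modules with commuting actions of the two quantum groups. We give it the product braiding, multiplied by the sign $(-1)^{m_1n_2}$ on $u\otimes w$ when $u$ has weight $(m_1,m_2)$ and $w$ has weight $(n_1,n_2)$. For $r,s\ge1$ let $\sM_{r,s}$ be the simple module of highest weight $(r-1,s-1)$, and put $\sS=\sS_1\otimes\sS_2=\sM_{p_1,p_2}$.

By (Q3) there is a tensor equivalence $\phi\colon\cF_2\to\cF_1$. It is unique up to monoidal isomorphism. Indeed, it must send $\sZ^2_1$ to $\sZ^1_1$, it is determined by the image of the evaluation of $\sZ^2_1$, and any two evaluations of a simple self-dual object differ by a rescaling of the object.

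Let $\cF\subset\cA$ consist of the direct sums of the modules $\sZ^1_m\otimes\sZ^2_n$. Define a monoidal functor
\[
\mu\colon\cF\to\cF_1,\qquad \mu(A_1\otimes A_2)=A_1\otimes\phi(A_2),
\]
whose structure map on $\mu(A_1\otimes A_2)\otimes\mu(B_1\otimes B_2)$ is given by $\beta_{\phi(A_2),B_1}$. Its right adjoint, defined on ind-completions, sends the unit to an algebra
\begin{equation}\label{eq:O}
\bO\;\cong\;\bigoplus_{n\geq0}\sZ^1_n\otimes\sZ^2_n .
\end{equation}
This is a version of the algebra of functions on $\mathrm{SL}_2$, on which the two quantum groups act by left and right translations.

\begin{defn}\label{def:Q}
The category $\cQ_t$ consists of the finitely generated right $\bO$-modules in $\Ind\cA$, that is, of the quotients of the free modules $A\otimes\bO$ with $A\in\cA$.
\end{defn}

We will see in Proposition~\ref{prop:algebra} that $\bO$ is commutative and has trivial double braiding with every object. Thus $\cQ_t$ is a braided monoidal category under $\otimes_{\bO}$.

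\section{Non-generic Virasoro VOA}\label{sec:Vir}

We next describe the Virasoro side. Section~\ref{sub:modules} lists the simple modules, Section~\ref{sub:fusion} contains the properties of fusion that we use, and Section~\ref{sub:quotient} introduces the quotient by the minimal model.

\subsection{Modules}\label{sub:modules}

For integers $N,r,s$ put
\[
h(N)=\varepsilon\,\frac{N^2-(p_2-\varepsilon p_1)^2}{4P},\qquad
h_{r,s}=h(rp_2-\varepsilon sp_1)=\frac{(rt-s)^2-(t-1)^2}{4t}.
\]
A Verma module is reducible exactly when its highest weight is $h_{r,s}$ for some $r,s\geq1$, and its simple quotient is then denoted by $L_{r,s}$. The \term{label} of $L_{r,s}$ is the integer $N\geq0$ with $h_{r,s}=h(N)$. The category $\cO_c$ consists of the finite length modules with composition factors among the $L_{r,s}$. The operator $L_0$ may have Jordan blocks, and $W_{[h]}$ denotes a generalized eigenspace.

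The \term{fundamental modules} $X_1$ and $X_2$ are the quotients of the Verma modules of weights $h_{2,1}$ and $h_{1,2}$ by the singular vectors
\[
(L_{-1}^2-tL_{-2})v\qquad\text{and}\qquad(L_{-1}^2-t^{-1}L_{-2})v,
\]
respectively, where $v$ is the highest weight vector.

In the minimal case, let $\cM\subset\cO_c$ consist of the modules whose composition factors are among the $L_{r,s}$ with $r<p_1$ and $s<p_2$. In the negative case put $\cM=0$. For $n\geq0$, $1\leq a\leq p_1$ and $1\leq b\leq p_2$, let $\Lambda(n;a,b)$ be the simple module with label
\[
\begin{cases}
nP+ap_2+bp_1&\text{in the negative case,}\\
(n+2)P-ap_2-bp_1&\text{in the minimal case.}
\end{cases}
\]
This lists each simple module of $\cO_c$ outside $\cM$ exactly once. To see this, note that every element of the additive monoid generated by $p_1,p_2$ is uniquely of the form $nP+a'p_2+b'p_1$ with $n\ge 0$, $0\le a'<p_1$, $0\le b'<p_2$. In the negative case the labels are these elements shifted by $p_1+p_2$. In the minimal case every $N\geq0$ is a label, and the labels outside the monoid are those of $\cM$.

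We take the following from the theory of Feigin and Fuchs \cite{FF}, \cite[Chapters 5 and 6]{IK}. For all integers $r,s$ set
\[
\chi_{r,s}=x^{h_{r,s}}(1-x^{rs})\prod_{k\geq1}(1-x^k)^{-1},\qquad\text{so that }\chi_{-r,s}=-\chi_{r,s}.
\]

\begin{itemize}
\item[(V1)] Modulo integer combinations of characters of modules in $\cM$,
\begin{equation}\label{eq:char}
\ch\Lambda(n;a,b)\equiv\sum_{j=n,n-2,\dots,-n}\chi_{jp_1+a,\,b}.
\end{equation}
More precisely, in the minimal case the character is $-\sum\chi_{jp_1+a,b}$, summed over $j\in n+2\Z$ with $|j|>n$. The sum over all $j\in n+2\Z$ is zero or, up to sign, a minimal model character.

\item[(V2)] The category $\cO_c$ is a direct sum of blocks. The labels occurring in one block agree up to sign modulo $2p_1$, and also up to sign modulo $2p_2$. A block contains at most one simple module from $\cM$, and that module has strictly smaller highest weight than the other simple modules of the block.

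\item[(V3)] The maximal submodule of a Verma module is generated by at most two singular vectors. In the minimal case there is a non-split sequence $0\to I\to V_c\to L_{1,1}\to0$ with $I=\Lambda(0;1,1)$.
\end{itemize}

In the negative case \eqref{eq:char} shows that $V_c$, $X_1$ and $X_2$ are simple, and hence self-contragredient. Moreover, $1=h(p_2-p_1)$ is then not in the Kac table, so $V_c$ is the only non-zero highest weight module of weight $0$ in $\cO_c$.

\subsection{Intertwining operators and fusion}\label{sub:fusion}

Put $d(W)=\dim W/\sum_{n\geq2}L_{-n}W$. By \cite{CJORY}, the category $\cO_c$ consists of the grading-restricted generalized $V_c$-modules with $d(W)<\infty$, and it carries the braided monoidal structure of \cite{HLZ}. Thus $\Hom(W_1\fus W_2,W_3)$ is the space of logarithmic intertwining operators of type $\binom{W_3}{W_1\,W_2}$. The associativity isomorphism identifies products of intertwining operators with iterates. If $\cY$ denotes the universal intertwining operators, the braiding satisfies
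\begin{equation}\label{eq:braiding}
\beta\big(\cY(w_1,x)w_2\big)=e^{xL_{-1}}\cY(w_2,e^{\pi\ii}x)w_1 .
\end{equation}
The twist $\theta=e^{2\pi\ii L_0}$ satisfies $\theta_{W_1\fus W_2}=\beta^2\circ(\theta_{W_1}\fus\theta_{W_2})$, where $\beta^2$ is the double braiding. The symmetries of intertwining operators give natural isomorphisms
\begin{equation}\label{eq:closed}
\Hom(W_1\fus W_2,W_3)\cong\Hom\big(W_1,(W_2\fus W_3')'\big),
\end{equation}
where the prime denotes the contragredient. In particular $\fus$ is right exact.

We also use \term{Nahm's inequality} \cite{Nahm,Miy,Hua}: if $W_3$ is spanned by the coefficients of an intertwining operator of type $\binom{W_3}{W_1\,W_2}$, then $d(W_3)\leq d(W_1)\,d(W_2)$. Since $d(X_i)\le2$, the modules
\[
T_{r,s}=X_1^{\fus(r-1)}\fus X_2^{\fus(s-1)}
\]
satisfy $d(T_{r,s})\leq2^{r+s-2}$.

For $U\in\cO_c$ let $\tau(U)=U/\vir_{<0}U$, where $\vir_{<0}$ is spanned by the $L_{-n}$, $n>0$. Homogeneous lifts of a basis of $\tau(U)$ generate $U$ over $\vir_{<0}$. The next lemma is the usual consequence of the level two null vector. It has an analogue for $X_2$.

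\begin{lem}\label{lem:top}
Let $W\in\cO_c$ be a highest weight module with highest weight vector $w$ of weight $h_{r,s}$. The image of $\cY(v,x)w$ in $\tau(X_1\fus W)$ has the form $x^{L_0-h_{2,1}-h_{r,s}}u$. The vector $u$ generates $\tau(X_1\fus W)$ over $\C[L_0]$, and
\[
(L_0-h_{r+1,s})(L_0-h_{r-1,s})\,u=0 .
\]
\end{lem}

\begin{proof}
Call the image $f(x)$. By the commutator and iterate formulas, the image of any $\cY(v_1,x)w_1$ is obtained from $f$ by a differential operator with Laurent polynomial coefficients. Hence the coefficients of $f$ span $\tau(X_1\fus W)$. The commutator formula for $L_0$ and the null vector give
\[
xf'=(L_0-h_{2,1}-h_{r,s})f,\qquad x^2f''+t\,xf'-t\,h_{r,s}f=0 .
\]
The exponents of the second equation are $\frac12\big(1-t\pm(rt-s)\big)=h_{r\pm1,s}-h_{2,1}-h_{r,s}$. The assertions follow with $u=f(1)$.
\end{proof}

\begin{lem}\label{lem:Fock}
The module $L_{r,s}$ is a composition factor of $T_{r,s}$.
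\end{lem}

\begin{proof}
We use Fock modules as in \cite{MS23}. Let $\mathrm{Fock}_{r,s}$ be the Heisenberg module of momentum $(1-r)\sqrt{t/2}-(1-s)/\sqrt{2t}$, with the Virasoro action of background charge $\sqrt{2t}-\sqrt{2/t}$. Its generating vector has weight $h_{r,s}$. The level two singular vectors above vanish in $\mathrm{Fock}_{2,1}$ and $\mathrm{Fock}_{1,2}$, so $X_1$ and $X_2$ map to these modules.

We claim that there is a map $T_{r,s}\to\mathrm{Fock}_{r,s}$ whose image contains the generating vector. This holds for $r=s=1$. Given such a map, the Heisenberg vertex operator pulls back to an intertwining operator from $X_1\otimes T_{r,s}$ to $\mathrm{Fock}_{r+1,s}$. The span of its coefficients contains the generating vector, and lies in $\cO_c$ by Nahm's inequality. This gives the claim for $(r+1,s)$, and $(r,s+1)$ is similar. The lemma follows.
\end{proof}

In the minimal case we have in addition the following result.

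\begin{thm}[{\cite[Theorem 1.1 and Section 2.3]{MS23}}]\label{thm:MS}
In the minimal case, $X_1$ and $X_2$ are rigid and self-dual in $\cO_c$. There are modules $K_{r,s}\in\cO_c$, $r,s\geq0$, with characters $\chi_{r,s}$ and with exact sequences
\begin{gather*}
0\to K_{r-1,s}\to X_1\fus K_{r,s}\to K_{r+1,s}\to0,\\
0\to K_{r,s-1}\to X_2\fus K_{r,s}\to K_{r,s+1}\to0
\end{gather*}
for $r,s\geq1$. The modules $K_{r,1}$ and $K_{1,s}$ are quotients of Verma modules. In particular $K_{1,1}=V_c$, $K_{2,1}=X_1$ and $K_{1,2}=X_2$.
\end{thm}

\subsection{The quotient by the minimal model}\label{sub:quotient}

Let $\cC=\cO_c/\cM$ be the Serre quotient, so that $\cC=\cO_c$ in the negative case. Its simple objects are the $\Lambda(n;a,b)$. The following is proved in Appendix~\ref{app:quotient}.

\begin{lem}\label{lem:quotient}\leavevmode
\begin{itemize}
\item[(a)] The category $\cM$ is semisimple. For $W\in\cO_c$, the module $\Lambda(n;a,b)\fus W$ has no non-zero quotient in $\cM$.
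\item[(b)] The braided monoidal structure and the twist descend to $\cC$. The unit of $\cC$ is simple, and every functor $-\fus W$ on $\cC$ has a right adjoint.
\item[(c)] If $T$ is rigid in $\cO_c$, then $\Hom_{\cO_c}(W,T)\to\Hom_{\cC}(W,T)$ is bijective for all $W$.
\end{itemize}
\end{lem}

\section{From quantum group modules to Virasoro modules}\label{sec:functor}

In this section we construct an exact braided monoidal functor $F\colon\cA\to\cC$. Section~\ref{sub:skein} verifies the relations of $\sV_1,\sV_2$ for the fundamental modules. The functor is built in Section~\ref{sub:functor}, and it is evaluated on simple modules in Section~\ref{sub:simples}.

\subsection{The skein relation}\label{sub:skein}

\begin{prop}\label{prop:skein}
Each $X_i$ is rigid and self-dual in $\cO_c$, with a self-duality that satisfies \eqref{eq:skein}. The double braiding on $X_1\fus X_2$ is $-\id$.
\end{prop}

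\begin{proof}
By symmetry we consider $X=X_1$. Write $h=h_{2,1}$, $\xi=\xi_1$ and $R=\beta_{X,X}$. By \eqref{eq:braiding} and Lemma~\ref{lem:top}, $R$ acts on $\tau(X\fus X)$ as $e^{\pi\ii(L_0-2h)}$. Note that $e^{\pi\ii(h_{3,1}-2h)}=\xi$ and $\End(X)=\C$.

\emph{Step 1: there are maps $e\colon X\fus X\to V_c$ and $\iota\colon V_c\to X\fus X$ with $e\ne0$ and $R=\xi+\xi^{-1}\iota e$.}

In the negative case $X$ and $V_c$ are self-contragredient, so there is a non-zero $e$. The space $\tau(X\fus X)$ has at most the two weights $h_{3,1}=2t-1<0$ and $0$, each at most once. Therefore $(X\fus X)_{[h_{3,1}]}$ injects into $\tau(X\fus X)$, and $R-\xi$ vanishes on the submodule $U$ generated by this space. The quotient $(X\fus X)/U$ is zero or a highest weight module of weight $0$, so it is zero or $V_c$. As $e$ vanishes on $U$, we get $U=\ker e$. Thus $R-\xi$ factors through $e$.

In the minimal case let $e$ and $\iota_0$ be the evaluation and coevaluation from Theorem~\ref{thm:MS}. By duality they span $\Hom(X\fus X,V_c)$ and $\Hom(V_c,X\fus X)$. In particular $\iota_0$ is injective with cokernel $K_{3,1}$, and $R$ preserves its image. On the highest weight module $K_{3,1}$, the map $R$ induces a scalar, which is $\xi$ by the action on $\tau$. So $R-\xi$ is a multiple of $\iota_0e$.

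\emph{Step 2: the maps $e_{12}=e\fus\id$ and $e_{23}=\id\fus e$ from $X^{\fus3}$ to $X$ are linearly independent.}

In the minimal case, duality turns them into the endomorphisms $\iota_0e$ and $\id$ of $X\fus X$. These are independent, since the first is non-zero and not surjective.

In the negative case both maps are non-zero. Let $\cE$ be the intertwining operator of $e$, scaled so that $\cE(v,x)v=x^{-2h}(\one+O(x))$. Let $Y$ be the vertex operator of $X$, let $\widetilde Y$ be its skew-transpose, and let $v'\in X'$ be dual to $v$. If $e_{23}$ were a multiple of $e_{12}$, then the function
\[
G(z)=\big\langle v',\widetilde Y(v,1)\,\cE(v,z)v\big\rangle
\]
would be a multiple of $\langle v',Y(\cE(v,1-z)v,z)v\rangle$ on $\frac12<z<1$. The latter is $(1-z)^{-2h}$ times a convergent power series in $(1-z)/z$. So $(1-z)^{2h}G(z)$ would stay bounded as $z\uparrow1$.

On the other hand, $G$ is $z^{-2h}$ times a power series with constant term $1$, and it solves the BPZ equation
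\[
G''+t\Big(\frac1z+\frac1{z-1}\Big)G'-th\Big(\frac1{z^2}+\frac1{(z-1)^2}-\frac2{z(z-1)}\Big)G=0 .
\]
Since $2-2t>0$, these conditions force
\[
G(z)=\big(z(1-z)\big)^{-2h}\,{}_2F_1(2-3t,\,1-t;\,2-2t;\,z).
\]
All three parameters are positive, and $(2-2t)-(2-3t)-(1-t)=2t-1<0$. Hence the hypergeometric function tends to $+\infty$ as $z\uparrow1$, a contradiction.

\emph{Step 3: rigidity.} Consider the scalars $\sigma=(e\fus\id)(\id\fus\iota)$, $\sigma'=(\id\fus e)(\iota\fus\id)$ and $\delta=e\iota$. Evaluating $(e\fus e)(\id\fus\iota\fus\id)$ in two ways gives $\sigma e=\sigma'e$, so $\sigma=\sigma'$. By naturality of the braiding, the hexagon axiom and Step~1,
\[
e_{23}=e_{12}\circ(\id\fus R)\circ(R\fus\id)=(\xi^2+\delta+\xi^{-2}\sigma^2)\,e_{12}+\sigma\,e_{23}.
\]
Step~2 now gives $\sigma=1$ and $\delta=-\xi^2-\xi^{-2}$. Thus $(e,\iota)$ is a self-duality satisfying \eqref{eq:skein}.

\emph{Step 4: the double braiding.} By Lemma~\ref{lem:top} and its analogue for $X_2$, the cyclic $\C[L_0]$-module $\tau(X_1\fus X_2)$ is killed by both
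\[
(L_0-h_{2,2})(L_0-h_{0,2})\qquad\text{and}\qquad(L_0-h_{2,2})(L_0-h_{2,0}).
\]
If $t\neq-1$, then $h_{2,0}-h_{0,2}=t-t^{-1}\neq0$, so $X_1\fus X_2$ is a highest weight module of weight $h_{2,2}$. Its double braiding is therefore $e^{2\pi\ii(h_{2,2}-h_{2,1}-h_{1,2})}=-1$. If $t=-1$, then $X_1=X_2$, $\xi^2=-1$ and $\delta=2$, and the skein relation gives $R^2=-\id$.
\end{proof}

\subsection{Construction of the functor}\label{sub:functor}

Let $\cT\subset\cA$ consist of the direct sums of modules $A_1\otimes A_2$ with $A_i\in\cR_i$ tilting. By (Q2) it contains all projectives of $\cA$. By (Q1) and Proposition~\ref{prop:skein} there are braided monoidal functors $F_i$ from the tilting modules of $\cR_i$ to $\cO_c$ with $F_i\sV_i=X_i$. Define
\[
F_0\colon\cT\to\cO_c,\qquad F_0(A_1\otimes A_2)=F_1A_1\fus F_2A_2,
\]
with monoidal structure given by $\beta_{F_2A_2,F_1B_1}$. The braiding of $F_0(A_1\otimes A_2)$ with $F_0(B_1\otimes B_2)$ differs from the image of the product braiding by the double braiding of $F_1A_1$ with $F_2B_2$. By Proposition~\ref{prop:skein}, this is the sign that we included in the braiding of $\cA$. Hence $F_0$ is braided.

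\begin{prop}\label{prop:functor}
The composition $\cT\to\cO_c\to\cC$ extends to an exact braided monoidal functor $F\colon\cA\to\cC$.
\end{prop}

\begin{proof}
We work in $\cC$. If $Y\neq0$ is rigid, then $Y\fus-$ is exact and kills no non-zero object. Indeed, the evaluation $Y^*\fus Y\to\one$ is onto because $\one$ is simple, so $Y^*\fus Y\fus W$ maps onto $W$.

Suppose that $F_0\sS_1=0$ in $\cC$. By (Q2), all powers of $X_1$ would then be direct sums of copies of finitely many objects. This contradicts Lemma~\ref{lem:Fock}, because the $L_{r,1}$ give infinitely many simple objects of $\cC$. Likewise $F_0\sS_2\neq0$. So $F_0\sS$ is a non-zero rigid object, and exactness in $\cC$ can be tested after fusion with it.

Let $F$ be the right exact functor on $\cA$ that agrees with $F_0$ on projectives. The bifunctors $FA\fus FB$ and $F(A\otimes B)$ are right exact in each variable and isomorphic on projectives, so they are isomorphic. This isomorphism respects associativity and braiding, since it does so on projectives.

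Let $Q_1\to Q_0\to A\to0$ be a projective presentation of $A\in\cT$. Tensoring with $\sS$ makes every module projective, so it turns this sequence into a split exact sequence in $\cT$. Hence $F_0Q_1\to F_0Q_0\to F_0A\to0$ is exact after fusion with $F_0\sS$, and so it is exact. Thus $F$ agrees with $F_0$ on $\cT$, and in particular it preserves the unit.

Finally, $F\sS\fus FA\cong F(\sS\otimes A)$, and $\sS\otimes-$ splits every short exact sequence. Therefore $F$ is exact.
\end{proof}

\subsection{Images of the simple modules}\label{sub:simples}

\begin{prop}\label{prop:simples}
For $n\geq0$, $1\leq a\leq p_1$ and $1\leq b\leq p_2$ we have
\[
F\sM_{np_1+a,\,b}\;\cong\;\Lambda(n;a,b)\;\cong\;F\sM_{a,\,np_2+b}.
\]
\end{prop}

\begin{proof}
By the symmetry $t\leftrightarrow1/t$ it suffices to prove the first isomorphism. Put $\sV_{r,s}=\sV_1^{\otimes(r-1)}\otimes\sV_2^{\otimes(s-1)}$, so that $F\sV_{r,s}=T_{r,s}$.

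\emph{The minimal case.} By Theorem~\ref{thm:MS}, the character of $T_{r,s}$ expands in the $\chi_{r',s'}$ in the same way as the character of $\sV_{r,s}$ expands in Weyl characters of highest weights $(r'-1,s'-1)$. The $\sV_{r,s}$ span the Grothendieck group of $\cA$. Hence $F$ sends these Weyl characters to the $\chi_{r',s'}$, modulo characters from $\cM$. By (Q3), the character of $\sM_{np_1+a,b}$ is
\[
\sum_{j=n,n-2,\dots,-n}\frac{y_1^{jp_1+a}-y_1^{-jp_1-a}}{y_1-y_1^{-1}}\cdot\frac{y_2^b-y_2^{-b}}{y_2-y_2^{-1}} .
\]
Now \eqref{eq:char} and the linear independence of simple characters give the assertion.

\emph{The negative case.} Here $\Lambda(n;a,b)=L_{np_1+a,b}$, so we must show that $F\sM_{r,s}\cong L_{r,s}$ whenever $s\leq p_2$.

If $L$ is simple with label $N$, then by Lemma~\ref{lem:top} all weights of $X_1\fus L$ are at least $h(N+p_2)$. Its composition factors thus have labels at most $N+p_2$. For $X_2$ the bound is $N+p_1$. By induction, all labels in $T_{r,s}$ are at most $rp_2+sp_1$.

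Apart from $\sM_{r,s}$, the composition factors of $\sV_{r,s}$ are modules $\sM_{r',s'}$ with $r'\leq r$, $s'\leq s$ and $(r',s')\neq(r,s)$. Since $F\sM_{r',s'}$ is a subquotient of $T_{r',s'}$, its labels are less than $rp_2+sp_1$. So by Lemma~\ref{lem:Fock}, $L_{r,s}$ is a composition factor of $F\sM_{r,s}$.

To exclude further factors, define the \term{rank}
\[
\rk W=\lim_{x\uparrow1}\frac{\ch W}{\ch V_c}.
\]
Since $\chi_{r,s}/\chi_{1,1}\to rs$, formula \eqref{eq:char} gives
\[
\rk\Lambda(n;a,b)=\sum_{j=n,n-2,\dots,-n}(jp_1+a)b=(n+1)ab=\dim\sM_{np_1+a,b}.
\]
Thus the rank exists, is additive on exact sequences, and is positive on non-zero modules. Also $\rk W\leq d(W)$, because $W$ is generated by $d(W)$ homogeneous vectors under the Lie algebra spanned by the $L_{-k}$, $k\geq2$, whose enveloping algebra has character $\ch V_c$.

Let $s\leq p_2$. Summing over the composition factors $\sM_{r',s'}$ of $\sV_{r,s}$ with multiplicity, we obtain
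\begin{align*}
2^{r+s-2}\;\geq\; d(T_{r,s})\;\geq\;\rk T_{r,s}
&=\sum\rk F\sM_{r',s'}\\
&\geq\sum\rk L_{r',s'}=\sum\dim\sM_{r',s'}=2^{r+s-2}.
\end{align*}
Equality holds throughout. Hence $\rk F\sM_{r,s}=\rk L_{r,s}$, and so $F\sM_{r,s}\cong L_{r,s}$.
\end{proof}

Write $Z_n=\Lambda(n;1,1)$. Then $F\sZ^1_n\cong Z_n\cong F\sZ^2_n$. Together with (Q3), this determines $F$ on every simple module of $\cA$:
\begin{equation}\label{eq:allsimples}
F\big(\sM_{a,b}\otimes\sZ^1_m\otimes\sZ^2_n\big)\;\cong\;\Lambda(m;a,b)\fus Z_n\;\cong\bigoplus_{k\in\Sel(m,n)}\Lambda(k;a,b).
\end{equation}

\begin{cor}\label{cor:rigid}
The category $\cC$ is rigid.
\end{cor}

\begin{proof}
Every simple object is in the image of the monoidal functor $F$, and hence is rigid. Apply Lemma~\ref{lem:quotient}(b) and Lemma~\ref{lem:rigid}.
\end{proof}

\section{The equivalence of tensor categories}\label{sec:main}

We can now prove the main result. It is stated in Section~\ref{sub:statement}. The proof has two parts: Section~\ref{sub:steinberg} shows that the image of the Steinberg module is projective, and Section~\ref{sub:algebra} computes the morphisms between the objects $FA$.

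\subsection{The setup and statement of the equivalence}\label{sub:statement}

\begin{defn}
The full subcategories $\cO_c^0\subset\cO_c$ and $\cC^0\subset\cC$ consist of the objects whose double braiding with $Z_2$ is the identity.
\end{defn}

By Lemma~\ref{lem:quotient}(a), an endomorphism of $Z_2\fus W$ that vanishes in $\cC$ is zero. So $\cO_c^0$ is the preimage of $\cC^0$, and $\cC^0=\cO_c^0/\cM$. The category $\cC^0$ is closed under fusion, duals and subquotients, because $\cC$ is rigid. In $\cA$, the module $\sZ^1_2$ has trivial double braiding with $\cR_2$, and $\sZ^2_2$ has trivial double braiding with $\cR_1$. Both map to $Z_2$, so $F$ takes values in $\cC^0$. In particular $\cO_c^0$ contains all simple modules of $\cO_c$.

\begin{thm}\label{thm:main}
Let $c=13-6t-6t^{-1}$, where $t$ is a negative rational number or $t=p_2/p_1$ with coprime $p_1,p_2\geq2$. There is an equivalence of braided tensor categories
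\[
\Psi\colon\cQ_t\longrightarrow\cO_c^0/\cM
\]
with $\Psi(A\otimes\bO)\cong FA$ for $A\in\cA$. In particular
\begin{equation}\label{eq:hom}
\Hom_{\cC}(FA,FB)\;\cong\;\bigoplus_{n\geq0}\Hom_{\cA}\big(A,\;B\otimes\sZ^1_n\otimes\sZ^2_n\big).
\end{equation}
Every object of $\cO_c^0/\cM$ is a quotient of a direct sum of objects $T_{r,s}$, so this category is the tensor subcategory of $\cO_c/\cM$ generated by the simple objects.
\end{thm}

\subsection{Projectivity of the Steinberg module}\label{sub:steinberg}

Put $\Sigma=\Lambda(0;p_1,p_2)=L_{p_1,p_2}$, so that $F\sS\cong\Sigma$. Let $\cB\subset\cO_c$ consist of the modules whose composition factors have labels divisible by $2P$. By (V2), $\cB$ is a direct summand of $\cO_c$ whose complement contains $\cM$. It is therefore also a direct summand of $\cC$. Its simple objects are
\[
\Lambda(2k;p_1,p_2)\cong Z_{2k}\fus\Sigma,\qquad k\geq0 .
\]

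We use two elementary observations. First, the nilpotent part of $L_0$ is a module endomorphism. Second, a self-extension of a simple module of highest weight $h$ splits if $L_0$ acts semisimply on it. Indeed, each non-zero vector of weight $h$ then generates a submodule with a one-dimensional space of weight $h$, and such a submodule is simple.

\begin{prop}\label{prop:steinberg}
The object $\Sigma$ is projective in $\cC^0$.
\end{prop}

\begin{proof}
It suffices to show that every sequence
\[
0\to Z_{2k}\fus\Sigma\to E\to\Sigma\to0
\]
in $\cC^0$ splits. Suppose that it does not. We regard $E$ as a module in $\cB$.

\emph{The case $k=0$} (compare \cite{GK}). Let $h=h_{p_1,p_2}$. The nilpotent part $\nu$ of $L_0$ on $E$ is non-zero, and its kernel equals its image. So the weight spaces of $E$ are free over $D=\C[\nu]/(\nu^2)$, and $E$ is a quotient of the Verma module over $D$ of highest weight $h+\nu$. The kernel of this quotient vanishes at level $0$, so it lies in the radical of the $D$-valued contravariant form. At level $P$ the kernel is a direct summand over $D$, and it is non-zero because of the singular vector at that level. Thus the Kac determinant at level $P$ vanishes in $D$.

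Up to a non-zero constant this determinant is
\[
\prod_{r,s\geq1,\ rs\leq P}(h+\nu-h_{r,s})^{\mathrm{part}(P-rs)},
\]
where $\mathrm{part}$ is the partition function. The equation $h_{r,s}=h$ forces $p_1\mid r$ and $p_2\mid s$. Its only solution with $rs\le P$ is therefore $(p_1,p_2)$, and this factor has exponent $1$. So the determinant is a unit times $\nu$, a contradiction.

\emph{The case $k>0$.} Put $Z=Z_{2k}$. The module $E$ has simple top $\Sigma$ and two non-isomorphic composition factors, so $\theta_E$ is a scalar. As $Z$ is a summand of $Z_2^{\fus k}$ in $\cC$, its double braiding with $E$ is trivial. Hence $\theta$ is a scalar on $Z\fus E$. This object lies in $\cB$, so $L_0$ acts semisimply on it.

Consider the exact sequence
\[
0\to\bigoplus_{j=0}^{2k}Z_{2j}\fus\Sigma\to Z\fus E\to Z\fus\Sigma\to0 .
\]
The quotient of $Z\fus E$ by the summands with $j\neq k$ is a self-extension of the simple module $Z\fus\Sigma$. It splits, since $L_0$ is semisimple. Therefore $\dim\Hom(Z\fus E,Z\fus\Sigma)\geq2$. But $Z$ is self-dual, so
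\[
\Hom(Z\fus E,Z\fus\Sigma)\cong\bigoplus_{j=0}^{2k}\Hom(E,Z_{2j}\fus\Sigma).
\]
The right-hand side is one-dimensional because $E$ has simple top $\Sigma$. This is again a contradiction.
\end{proof}

\subsection{Identification of the algebra}\label{sub:algebra}

Extend $F$ to ind-completions, let $G$ be its right adjoint, and put $\bB=G(\one)$. The functor $G$ is lax monoidal and respects braidings, so $\bB$ is a commutative algebra. Since $\cA$ is rigid, the canonical maps
\[
A\otimes\bB\longrightarrow G(FA)\longleftarrow\bB\otimes A
\]
are isomorphisms for $A\in\cA$. Both $\beta_{A,\bB}$ and $\beta_{\bB,A}$ commute with these maps, so the double braiding of $A$ with $\bB$ is trivial. We also get
\begin{equation}\label{eq:adj}
\Hom(A,B\otimes\bB)\cong\Hom_{\cC}(FA,FB)\qquad\text{for }A,B\in\cA .
\end{equation}

\begin{prop}\label{prop:algebra}
The algebras $\bO$ and $\bB$ are isomorphic. In particular $\bO$ is commutative and has trivial double braiding with every object of $\cA$.
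\end{prop}

\begin{proof}
By Proposition~\ref{prop:simples}, $F$ restricts to tensor equivalences from $\cF_1$ and from $\cF_2$ onto the same subcategory of $\cC$. By the uniqueness of $\phi$, we have $F|_{\cF_2}\cong F\circ\phi$. The braiding $\beta_{A_2,B_1}$ of $\cA$ is the plain flip for $A_2\in\cR_2$ and $B_1\in\cR_1$. As $F$ is braided, it follows that $F|_{\cF}\cong F\circ\mu$ as monoidal functors.

The counit $\mu(\bO)\to\one$ therefore gives an algebra map $F\bO\to\one$, and by adjunction an algebra map $\bO\to\bB$. This map is non-zero on each of the pairwise non-isomorphic simple summands in \eqref{eq:O}, so it is injective.

For a simple module $\sM$ of $\cA$, we have $\Hom(\sM,\sS\otimes\bB)\cong\Hom(F\sM,\Sigma)$ by \eqref{eq:adj}. By \eqref{eq:allsimples}, this space is one-dimensional if $\sM\cong\sS\otimes\sZ^1_n\otimes\sZ^2_n$ for some $n$, and zero otherwise. So $\sS\otimes\bO$ is the socle of $\sS\otimes\bB$. It is a direct sum of injective objects of $\cA$, and hence is injective in $\Ind\cA$. An object of $\Ind\cA$ with injective socle equals its socle. Thus $\sS\otimes(\bB/\bO)=0$, and $\bB=\bO$.
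\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an $\bO$-module $M$ in $\Ind\cA$, set
\[
\Psi(M)=FM\fus_{F\bO}\one\;\in\;\Ind\cC^0 .
\]
This is a braided monoidal functor which preserves colimits, and $\Psi(A\otimes\bO)\cong FA$. By \eqref{eq:adj} and Proposition~\ref{prop:algebra} it is fully faithful on free modules, which is \eqref{eq:hom}.

As $Q$ runs over the projectives of $\cA$, the modules $Q\otimes\bO$ form a generating family of compact projective $\bO$-modules. By (Q2), each $FQ$ is a summand of a direct sum of objects $T_{r,s}\fus\Sigma$. So $FQ$ is projective in $\cC^0$, by Proposition~\ref{prop:steinberg} and rigidity. By Proposition~\ref{prop:simples} and the exactness of $F$, every simple object of $\cC^0$ is a quotient of some $FQ$. Hence so is every object of $\cC^0$.

Thus $\Psi$ preserves colimits and maps one generating family of compact projectives fully faithfully onto another. It is therefore an equivalence onto $\Ind\cC^0$. The finitely generated modules correspond to the quotients of the objects $FA$, which are the objects of $\cC^0$. The last assertion holds because $Q$ is a summand of a direct sum of tensor products of $\sV_1$ and $\sV_2$.
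\end{proof}

\section{Some applications}\label{sec:appl}

We first return to intertwining operators. We then treat projective modules, the triplet algebras, and the exchange of $c$ with $26-c$. The section ends with the reason for restricting to $\cO_c^0$.

\subsubsection*{Associativity of first-row intertwining operators}

In the negative case consider $F$ on all of $\cR_1$, where it sends $\sM_{r,1}$ to $L_{r,1}$. In the minimal case consider only the tilting modules of $\cR_1$, and let $F$ stand for $F_0$. In both cases the functor takes values in $\cO_c$ itself. A quantum group homomorphism $f\colon A_1\otimes A_0\to A_\infty$ then defines an intertwining operator $\cY_f$ of type $\binom{FA_\infty}{FA_1\;FA_0}$.

\begin{cor}\label{cor:assoc}
For these modules, $f\mapsto\cY_f$ is a bijection onto the space of all logarithmic intertwining operators of that type. Suppose that homomorphisms between such modules satisfy $g\circ(\id\otimes f)=g'\circ(f'\otimes\id)$ as maps $A_2\otimes A_1\otimes A_0\to A_\infty$. Then for $x_2>x_1>x_2-x_1>0$,
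\[
\big\langle w',\cY_g(w_2,x_2)\,\cY_f(w_1,x_1)w_0\big\rangle
=\big\langle w',\cY_{g'}\big(\cY_{f'}(w_2,x_2-x_1)w_1,x_1\big)w_0\big\rangle
\]
for all $w_i\in FA_i$ and $w'\in(FA_\infty)'$.
\end{cor}

\begin{proof}
For $A,B\in\cR_1$ only the term $n=0$ contributes to \eqref{eq:hom}. Together with Lemma~\ref{lem:quotient}(c), this gives the bijection. The identity expresses that $F$ is monoidal.
\end{proof}

For generic $q$, the $6j$-symbols are the coefficients that rewrite $g\circ(\id\otimes f)$ in the form $g'\circ(f'\otimes\id)$. So this is the counterpart of the associativity theorem in \cite[Section~6]{KK}.

\subsubsection*{Projective modules}

In the minimal case, the triplet algebra $\cW=W_{p_1,p_2}$ is a commutative algebra in $\Ind\cO_c$ with
\[
\cW\cong V_c\oplus\bigoplus_{n\geq1}Z_{2n}^{\oplus(2n+1)} .
\]
McRae and Sopin \cite{MS26} consider the modules that induce to untwisted $\cW$-modules, that is, those having trivial double braiding with $\cW$. This is our $\cO_c^0$, by Lemma~\ref{lem:quotient}(a) and because $Z_{2n}$ is a summand of $Z_2^{\fus n}$ in $\cC$. The following was conjectured by them.

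\begin{cor}
In the minimal case, $\cO_c^0$ has enough projective objects.
\end{cor}

\begin{proof}
Since $T_{r,s}$ is rigid and $\Sigma\in\cB$, we have $\Hom_{\cO_c}(T_{r,s}\fus\Sigma,W)\cong\Hom_{\cC}(T_{r,s}\fus\Sigma,W)$. So the modules $T_{r,s}\fus\Sigma$ are projective in $\cO_c^0$. By the proof of Theorem~\ref{thm:main}, every simple module outside $\cM$ is a quotient of one of them.

Let $L\in\cM$ be simple, and let $W\in\cO_c^0$ have top $L$. As $\cM$ is semisimple, $\rad W/\rad^2W$ has no summand in $\cM$. By (V2), the lowest weight space of $W/\rad^2W$ is then one-dimensional and generates it, so this module is a quotient of the Verma module of $L$. By (V3), $\rad W/\rad^2W$ is a quotient of a fixed sum of two simple modules outside $\cM$. Hence $\rad W$ is a quotient of a fixed projective, and the length of $W$ is bounded.

Choose such a $W$ of maximal length. A non-split extension of $W$ by a simple module in $\cO_c^0$ would again have top $L$, and would be longer. So $W$ is projective.
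\end{proof}

\subsubsection*{The triplet algebras}

We remain in the minimal case, and use three known facts about $\cW$.
\begin{itemize}
\item It is $C_2$-cofinite, and its simple modules are direct sums of modules $L_{r,s}$ \cite{TW}.
\item The $\cW$-modules that lie in $\Ind\cO_c$ form, as a braided monoidal category, the category of local modules over the algebra $\cW$ \cite{CMY22}.
\item By the construction in \cite{MS26}, the $Z_{2n}$ span a copy of $\Rep\mathrm{PSL}_2$ in $\cC$, and the image $\bA$ of $\cW$ in $\Ind\cC$ is its regular algebra $\C[\mathrm{PSL}_2]$.
\end{itemize}
Let $\Rep\cW$ be the category of finitely generated $\cW$-modules. Let $(\cQ_t)_{\mathrm{PSL}_2}$ be the category of finitely generated modules over the regular algebra of the even Frobenius modules in $\Ind\cQ_t$. This de-equivariantization is the analogue of passing to the small quantum group \cite{AG}.

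\begin{cor}
There is a braided tensor equivalence $(\Rep\cW)/\cM\simeq(\cQ_t)_{\mathrm{PSL}_2}$.
\end{cor}

\begin{proof}
We first check that every $M\in\Rep\cW$ lies in $\Ind\cO_c$, by induction on its length. Let $U\subset M$ be a finitely generated Virasoro submodule. Its image $\bar U$ in a simple quotient of $M$ is a finite direct sum of modules $L_{r,s}$. If $K$ is the kernel of $U\to\bar U$, the sequence $H_1(\vir_{<0},\bar U)\to\tau(K)\to\tau(U)$ is exact. Its first term is finite-dimensional by (V3). So $K$ is finitely generated, and it lies in $\cO_c$ by induction. Thus $U\in\cO_c$.

By \eqref{eq:leftadj} in Appendix~\ref{app:quotient}, the quotient functor $\Ind\cO_c\to\Ind\cC$ has the fully faithful left adjoint $J\fus-$, and morphisms out of $J\fus M$ or its fusion products can be defined and compared in $\Ind\cC$. Hence $J\fus-$ takes local $\bA$-modules to local $\cW$-modules, and remains a fully faithful left adjoint there. Both functors preserve finite generation. So the finitely generated local $\bA$-modules form the Serre quotient of $\Rep\cW$ by the kernel of the quotient functor. By Lemma~\ref{lem:quotient}(a), $\cW$ acts on any module in this kernel through its quotient $L_{1,1}$, so the kernel is $\cM$.

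Finally, an $\bA$-module $M$ in $\Ind\cC$ is local if and only if it lies in $\Ind\cC^0$. One direction is clear. For the other, let $m\colon\bA\fus M\to M$ be the action, and let $g\in\mathrm{PSL}_2$ act on $\bA$ by translation. The maps $m\circ(g\fus\id)$ are jointly injective, since they are the evaluations at $g$ under the usual isomorphism $\bA\fus M\cong\C[\mathrm{PSL}_2]\otimes_\C M$. By locality and naturality, each of them is unchanged by composition with $\beta^2$. So $\beta^2=\id$ on $\bA\fus M$. Now apply Theorem~\ref{thm:main}.
\end{proof}

This gives a precise form to the relation between $\cW$ and quantum groups proposed in \cite{FGST}. We do not compare $(\cQ_t)_{\mathrm{PSL}_2}$ with the algebra presented there by generators and relations.

\subsubsection*{Complementary central charges}

\begin{cor}
If $c$ is a minimal model central charge, then $\cO^0_{26-c}$ is braided equivalent to $\cO_c^0/\cM$ with the reversed braiding.
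\end{cor}

\begin{proof}
The central charge $26-c$ corresponds to $-t$, which replaces $\xi_i$ by $\xi_i^{-1}$. With the reversed braiding, the $X_i$ satisfy Proposition~\ref{prop:skein} for these inverted parameters. So Section~\ref{sub:functor} gives a braided functor from the category $\cA$ of $-t$ to the reverse of $\cC$. It induces the same map on characters as $F$, and therefore satisfies Proposition~\ref{prop:simples}. Section~\ref{sub:algebra} then identifies the reverse of $\cC^0$ with $\cQ_{-t}$, which is $\cO^0_{26-c}$ by Theorem~\ref{thm:main}.
\end{proof}

\subsubsection*{On the modules outside the subcategory}

\begin{prop}\label{prop:noproj}
The category $\cC$ has no non-zero projective object. In particular it is not equivalent to $\cQ_t$, or to the category of finitely generated modules over any other algebra in $\Ind\cA$.
\end{prop}

\begin{proof}
Suppose that $Q\neq0$ is projective. Then $Q^*\fus Q\fus\Sigma\fus Z_n$ is projective and maps onto every object with top $\Sigma\fus Z_n$. Its length is bounded independently of $n$, because $\Lambda(m;a,b)\fus Z_n$ has length at most $m+1$ by \eqref{eq:allsimples}.

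On the other hand, the Verma modules of weights $h(2kP)$, $k\geq0$, form a chain under inclusion. The quotients of one member by another are objects of $\cB$ with simple top and arbitrarily large length. This is a contradiction. The last assertion follows because free modules on projectives of $\cA$ are projective.
\end{proof}

\appendix

\section{Proofs for the quotient category}\label{app:quotient}

This appendix proves Lemma~\ref{lem:quotient}. In the negative case it follows from \eqref{eq:closed}, so we assume the minimal case. For $W\in\cO_c$, let $m_W\colon I\fus W\to W$ be induced by $I\subset V_c$. It is natural in $W$, and $m_{W\fus U}=m_W\fus\id_U$.

\begin{proof}[Proof of part (a)]
The map $m_W$ vanishes exactly when $W$ is a module of the simple VOA $V_c/I$. By Wang's theorem \cite{Wang}, this means that $W$ is a direct sum of simple modules from $\cM$. So $m_\Lambda$ is onto for every simple $\Lambda\notin\cM$, and then so is $m_{\Lambda\fus W}$. If $m_W=0$, then also $m_{I\fus W}=0$, since $I\fus W\cong W\fus I$. As this map is onto, $I\fus W=0$. By right exactness we conclude that
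\[
W\in\cM\iff I\fus W=0\iff m_W=0 .
\]
Thus $\cM$ is semisimple and is a tensor ideal. For a quotient $U$ of $\Lambda\fus W$ the map $m_U$ is onto, so $U\in\cM$ implies $U=0$.
\end{proof}

\begin{proof}[Proof of part (b)]
The category $\cC$ is the localization of $\cO_c$ at the class $\mathfrak S$ of morphisms with kernel and cokernel in $\cM$. We claim that $f\in\mathfrak S$ implies $f\fus\id_W\in\mathfrak S$. The cokernel lies in $\cM$ by right exactness, and so does the kernel if $f$ is surjective. It remains to treat the kernel for injective $f\colon U_1\to U_2$. Then $m_{U_2}=f\circ g$ for some $g\colon I\fus U_2\to U_1$, and $m_{U_1}=g\circ(\id_I\fus f)$. So $m_{U_1\fus W}$ factors through $\id_I\fus f\fus\id_W$. By naturality $m_K=0$ for $K=\ker(f\fus\id_W)$, which proves the claim.

Hence the monoidal structure, the braiding and the twist descend to $\cC$. The unit is isomorphic to $I$ in $\cC$, so it is simple.

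Put $J=I\fus I$. For $f\in\mathfrak S$, the map $\id_I\fus f$ is surjective and lies in $\mathfrak S$. If $f\in\mathfrak S$ is surjective, then $\id_I\fus f$ is an isomorphism. So $J\fus-$ inverts $\mathfrak S$, and defines a functor $\cC\to\cO_c$. The natural map $\eta_W\colon J\fus W\to W$ lies in $\mathfrak S$, and $g\mapsto g\circ\eta_W^{-1}$ is a bijection
\begin{equation}\label{eq:leftadj}
\Hom_{\cO_c}(J\fus W,U)\cong\Hom_{\cC}(W,U).
\end{equation}
Indeed, a morphism $\psi$ on the right is the image of $\eta_U\circ(\id_J\fus\psi)$, and injectivity follows from part~(a). Combining \eqref{eq:leftadj} with \eqref{eq:closed} shows that \eqref{eq:closed} also holds in $\cC$, naturally in $W_1$. This provides the right adjoints.
\end{proof}

\begin{proof}[Proof of part (c)]
By duality we may take $T=V_c$. By the standard criterion for Serre quotients, it suffices to show that $\Hom(L,V_c)=0=\Ext^1(L,V_c)$ for all simple $L\in\cM$. The first equality follows from (V3), and the second from (V2) unless $L=L_{1,1}$.

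So consider $0\to V_c\to E\to L_{1,1}\to0$. Since $E_{[1]}=0$, a lift of the highest weight vector to $E_{[0]}$ is killed by $L_{-1}$. It thus defines a map $g\colon V_c\to E$ over $L_{1,1}$. The restriction of $g$ to $I$ lands in $V_c$, so it is a multiple of the inclusion. After subtracting the same multiple of the inclusion $V_c\subset E$ from $g$, we have $g(I)=0$. Then $g$ splits the sequence.
\end{proof}

\section{A criterion for rigidity}\label{app:rigid}

The following is an abstract form of \cite[Theorem 4.4.1]{CMY21}. We include the argument because $\cC$ is not a category of VOA modules in the minimal case.

\begin{lem}\label{lem:rigid}
Consider an abelian braided monoidal category whose objects have finite length, and in which each $-\otimes B$ has a right adjoint $[B,-]$. If all simple objects are rigid, then all objects are rigid.
\end{lem}

\begin{proof}
Fix $B$, and let $\gamma_C\colon C\otimes[B,\one]\to[B,C]$ be the canonical map. It is an isomorphism for rigid $C$, since both sides then represent $A\mapsto\Hom(C^*\otimes A\otimes B,\one)$. Its source is right exact in $C$ and its target is left exact. By the snake lemma, the objects $C$ for which $\gamma_C$ is an isomorphism are closed under extensions. So $\gamma_B$ is an isomorphism. Composing $\gamma_B^{-1}$ with the map $\one\to[B,B]$ adjoint to $\id_B$ gives a coevaluation which makes $[B,\one]$ a dual of $B$.
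\end{proof}

\end{document}
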